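# A closed-form solution of the light bending problem, with a uniform error bound, for a pulsar in a binary with a Schwarzschild black hole

Claude

*Autonomous unpublished manuscript*

## Abstract

The bending delays of a pulsar with a Schwarzschild companion are obtained in closed form for every orbital phase and inclination, including exact superior conjunction. The bending angle follows from a single quadratic equation. For a companion of mass $m$ at separation $r\ge100m$ ($G=c=1$), we prove that its fractional error with respect to the exact null geodesic is at most $84(m/r)^2$. Earlier closed forms that cover the whole orbit have errors of order $(m/r)^{1/2}$. For a typical pulsar–black hole binary, the error in the longitudinal delay falls from $0.7\,\mu$s to below $0.14$ ps. The same equation gives the second image near conjunction. It extends to a uniformly moving companion and, with a weaker bound, to a rotating one. The delay curve of each image is smooth unless the orbit is exactly edge-on, so the irregular regions reported in numerical work cannot belong to a single image.

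## 1 Introduction

Radio pulsars with compact companions are among the best laboratories for relativistic gravity. In the double pulsar, even the deflection of the radio beam by the companion has been measured (Kramer et al. 2021; Hu et al. 2022). A black hole companion would deflect the beam more strongly and would cause no magnetospheric eclipse. Timing models for such systems are being prepared (Hu, Wang & Shao 2026; Della Monica & de Martino 2026).

The deflection enters a timing model because it changes the direction in which the pulsar must radiate in order to be seen. Debnath, Bagchi & Basu (2023, hereafter DBB23) computed the resulting longitudinal and latitudinal delays by tracing Schwarzschild geodesics numerically. They found that the available formulae fail when both the inclination and the orbital phase approach $90^\circ$. In that regime they reported irregular delay curves, brighter pulses and faint tails. They also noted that their calculation is hard to incorporate in a timing analysis. Debnath & Bagchi (2025) reached similar conclusions for a Kerr companion.

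In the present paper, we replace the ray tracing by an elementary formula that holds through conjunction, and we prove an explicit bound on its error.

Section 2 sets out the geometry, reviews earlier work, and states and proves the formula. It also treats the motion and spin of the companion, and the pulse shape. Section 3 derives the features of the delay curves and evaluates them for the binary of DBB23. Section 4 summarises the results and their limits.

## 2 Analytical set up

We set $G=c=1$. The companion has mass $m$, the pulsar is a point source at areal radius $r$, and the observer is at infinity. As in DBB23, we use geometrical optics and neglect the effect of the pulsar's own gravity on the rays. The companion is static and non-rotating except where stated otherwise.

### 2.1 The geometry of the pulsar in its orbit

In the sky frame of DBB23, the line of sight (LoS) towards the observer is $\mathbf N=(0,0,-1)$. Let $i$ be the inclination and $\Theta=\omega+A_T$ the orbital phase, where $\omega$ is the longitude of periastron and $A_T$ the true anomaly. The direction from the companion to the pulsar is

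$$\hat{\mathbf r}=\cos\psi\,\mathbf N+\sin\psi\,\mathbf e,\qquad \cos\psi=-\sin i\sin\Theta,\qquad \mathbf e=\frac{(\cos\Theta,\ \cos i\sin\Theta,\ 0)}{\sin\psi}.\tag{1}$$

Exact superior conjunction is $\psi=\pi$.

The spin axis of the pulsar has position angle $\eta$ on the sky and makes an angle $\zeta_L$ with $\mathbf N$. At $\mathbf N$, the directions of increasing longitude and co-latitude about this axis are $(-\sin\eta,\cos\eta,0)$ and $-(\cos\eta,\sin\eta,0)$. The components of $\mathbf e$ along them are

$$e_\phi=\frac{\cos i\sin\Theta\cos\eta-\cos\Theta\sin\eta}{\sin\psi},\qquad e_\zeta=-\frac{\cos\Theta\cos\eta+\cos i\sin\Theta\sin\eta}{\sin\psi}.\tag{2}$$

### 2.2 The light bending effect

A ray that reaches the observer lies in the plane of $\mathbf N$ and $\mathbf e$. It sweeps an angle $\vartheta$ about the companion, with $\vartheta=\psi$ for the primary image and $\vartheta=2\pi-\psi$ for the secondary.

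Let $\chi$ be the angle between the emitted ray and $\hat{\mathbf r}$, as measured by a static observer. The bending angle is $\beta=\vartheta-\chi$, and the direction of emission is

$$\mathbf n=\cos\beta\,\mathbf N\pm\sin\beta\,\mathbf e.\tag{3}$$

Here and below, the upper sign refers to the primary image.

#### 2.2.1 Longitudinal bending delay

Let $P_s$ be the spin period and $\Delta\phi$ the longitude of $\mathbf n$ relative to $\mathbf N$. Equations (2) and (3) give

$$\tau_{\rm long}=\frac{P_s}{2\pi}\Delta\phi,\qquad \tan\Delta\phi=\frac{\pm e_\phi\sin\beta}{\cos\beta\sin\zeta_L\pm e_\zeta\sin\beta\cos\zeta_L}.\tag{4}$$

#### 2.2.2 Latitudinal bending delay

The co-latitude $\zeta$ of $\mathbf n$ satisfies $\cos\zeta=\cos\beta\cos\zeta_L\mp e_\zeta\sin\beta\sin\zeta_L$. For a beam of half-opening angle $\rho$, inclined at $\alpha$ to the spin axis,

$$\tau_{\rm lat}=\frac{P_s}{2\pi}\left[\Phi_0(\zeta)-\Phi_0(\zeta_L)\right],\qquad \cos\Phi_0(\zeta)=\frac{\cos\rho-\cos\zeta\cos\alpha}{\sin\zeta\sin\alpha}.\tag{5}$$

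Equations (4) and (5) are exact for each image. It remains to find $\beta$ as a function of $\vartheta$ and $r$.

### 2.3 Earlier studies of the bending delay and the bending angle

Following Schneider (1990), Doroshenko & Kopeikin (1995, hereafter DK95) derived the longitudinal delay to first order in $m$. Ray directions are now known to third order (Teyssandier 2014), but these expansions diverge at conjunction. Rafikov & Lai (2006a, hereafter RL06) obtained both delays from the thin-lens equation, which applies only near conjunction. Keeton & Petters (2005) gave two further orders of the thin-lens image positions in the same region, without a remainder bound.

The cosine relation of Beloborodov (2002) and its fitted refinement by Poutanen (2020) work well for emission close to a compact star. Neither describes a source directly behind the lens.

The closest results to ours are the generalised lens equation of Zschocke (2011) and the exact solution of the linearised metric by Linet & Teyssandier (2016). Both join the two regimes with a square root, and we take this idea from them. Both omit the second-order deflection $15\pi m^2/4D^2$, where $D$ is the impact parameter. At conjunction $D\simeq2\sqrt{mr}$, so their fractional error is of order $(m/r)^{1/2}$.

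Exact treatments, such as DBB23 and Della Monica & de Martino (2026), find the connecting ray numerically. Pantig & Övgün (2026) proved a uniform truncation bound for the deflection at a given $D$, with both ends of the ray at infinity. In our problem the source is at a finite distance and $D$ is unknown.

### 2.4 Full general relativistic treatment of the bending

For $r>3m$, define

$$z=\frac mr\sqrt{1-\frac{2m}r},\qquad q=z\tan\frac\chi2.\tag{6}$$

At a running point of the ray, with radius $r'$, put $U=m/r'$ and $Z=U\sqrt{1-2U}$. Let $\vartheta'$ be the angle still to be swept and $\chi'$ the local angle to the outward radius. The null geodesic equations (Chandrasekhar 1983) read

$$Z=\frac mD\sin\chi',\qquad \frac{dU}{d\vartheta'}=\frac mD\cos\chi'.$$

Differentiating the first and using the second gives $d\vartheta'=(dU/dZ)\,d\chi'$. By Lagrange inversion,

$$\frac{dU}{dZ}=1+\sum_{n\ge1}c_nZ^n,\qquad c_n=\frac{(n+1)(n+3)\cdots(3n-1)}{n!}.\tag{7}$$

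The first coefficients are $2,\ 15/2,\ 32,\ 1155/8,\ 672$ and $51051/16$. They satisfy

$$\frac{c_{n+2}}{c_n}=\frac{3(3n+1)(3n+5)}{(n+1)(n+2)}<27.\tag{8}$$

The series therefore converges for $Z<1/(3\sqrt3)$, that is, everywhere outside the photon sphere. Integrating from the observer to the pulsar gives

$$\beta=\int_0^\chi\sum_{n\ge1}c_nZ^n\,d\chi',\qquad Z=z\,\frac{\sin\chi'}{\sin\chi}.\tag{9}$$

This is the Schwarzschild case of the finite-distance expansion of Huang & Jia (2020).

Now substitute $\cos\chi'=\cos\chi+v(1-\cos\chi)$. Then $d\chi'=-q\,dv/Z$, and

$$\beta=q\int_0^1\sum_{n\ge1}c_nZ^{n-1}\,dv,\qquad Z=\sqrt{(1-v)(z^2+vq^2)}.\tag{10}$$

Every term is positive and increases with $q$, and no small denominator remains.

The rays that escape have $\chi<\chi_c=\pi-\arcsin(3\sqrt3\,z)$. On this interval $\beta$ is analytic, with $d\beta/d\chi>0$. It diverges as $\chi\to\chi_c$, where the ray winds onto the photon sphere. Hence $\vartheta=\chi+\beta$ has exactly one solution for each $\vartheta>0$. This solution is analytic in $(\vartheta,r)$, and

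$$0<\frac{\partial\beta}{\partial\vartheta}<1.\tag{11}$$

### 2.5 The bending angle in closed form

Put $K=\cot(\vartheta/2)$, so that $K=\pm\cot(\psi/2)$ for the two images. Define

$$\kappa_1=\frac{15\pi}{32}\simeq1.4726,\qquad \kappa_2=3-\kappa_1^2\simeq0.8314,\qquad \kappa_3=\kappa_1\left(2\kappa_1^2-\frac{281}{64}\right)\simeq-0.0786.$$

Let $W$ be the odd function given for $K>0$ by

$$W(K)=\frac{(1+K^2)^2\,{\rm arccot}\,K-\pi/2}{4K}+\frac{1-K^2}4.\tag{12}$$

It behaves as $\pi K/4$ for small $K$ and tends to $2/3$ for large $K$. Finally, let

$$\begin{aligned}
\mathcal A&=1-\kappa_2z+(\kappa_1+\kappa_3)zK,\\
\mathcal B&=(1+z)K-\kappa_1z-(2\kappa_1+\kappa_3)z^2,\\
\mathcal C&=z+\tfrac{15}4z^2W(K).
\end{aligned}\tag{13}$$

**Main result.** *Let $r\ge100m$ and $0<\vartheta<2\pi$, and suppose that*

$$K\ge-\frac{1-100z}{10(1+z)}.\tag{14}$$

*Then the angle*

$$\boxed{\ \tilde\beta=2\arctan\frac{2\,\mathcal C}{\mathcal B+\sqrt{\mathcal B^2+4\mathcal A\mathcal C}}\ }\tag{15}$$

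*and the exact bending angle $\beta$ satisfy*

$$\left|\tilde\beta/\beta-1\right|\le42\,z\left(z+\beta^2/4\right).\tag{16}$$

*For the primary image, condition (14) always holds, and*

$$\left|\tilde\beta/\beta-1\right|\le84\,z^2\le84\,(m/r)^2.\tag{17}$$

For $z\le10^{-4}$, condition (14) also covers the secondary image out to $11^\circ$ from conjunction.

The delays follow on inserting $\tilde\beta$ in eqs. (4) and (5). As $\beta$ varies, $\mathbf n$ moves along a great circle at unit speed. The errors in the delays therefore obey

$$|\delta\tau_{\rm long}|\le\frac{P_s}{2\pi}\,\frac{|\tilde\beta-\beta|}{\min\sin\zeta},\qquad |\delta\tau_{\rm lat}|\le\frac{P_s}{2\pi}\,|\tilde\beta-\beta|\,\max\left|\frac{d\Phi_0}{d\zeta}\right|,\tag{18}$$

with the extrema taken over the arc between the exact and approximate directions.

### 2.6 Proof of the error bound

For the exact ray, write

$$y=\tan\frac\beta2,\qquad k=\cot\frac\chi2=\frac zq,\qquad H=\frac yq,\qquad s=z+q^2.$$

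Since $\vartheta=\chi+\beta$, we have $K=(k-y)/(1+ky)$. With $ky=zH$, this becomes the exact equation

$$y^2+Ky=zH(1-Ky).\tag{19}$$

We will expand $H$ with a remainder of order $s^2$, and then use eq. (19) itself to remove the powers of $y$ above the second.

Assume for now that $q\le0.1$; section 2.6.4 derives this from eq. (14). Since $z\le0.01$, we then have $s\le0.02$.

#### 2.6.1 Properties of $W$

Let $Z_0=q\sqrt{v(1-v)}$, whose integral over $[0,1]$ is $\pi q/8$. Subtracting it from $Z$ gives

$$\int_0^1Z\,dv=\frac{\pi q}8+zW(k),\qquad W(k)=\int_0^1\frac{k\sqrt{1-v}}{\sqrt{k^2+v}+\sqrt v}\,dv.\tag{20}$$

This is the function in eq. (12), because the $n=2$ terms of eqs. (9) and (10) give $q\int Z\,dv=z^2(\chi-\sin\chi\cos\chi)/(2\sin^2\chi)$. Its derivative is

$$W'(k)=\int_0^1\frac{\sqrt{v(1-v)}}{\sqrt{k^2+v}\,\big(\sqrt{k^2+v}+\sqrt v\big)}\,dv.$$

For $k\ge0$, this is positive and decreases from $W'(0)=\pi/4$. Therefore

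$$0\le kW'\le W\le\min\left(\tfrac23,\ \tfrac\pi4k\right).\tag{21}$$

In the integral for $W'(0)-W'(k)$, drop the factor $\sqrt{1-v}$, extend the range to infinity, and set $v=k^2\sinh^2x$. This gives

$$0\le\frac\pi4-W'(k)\le k\int_0^\infty\left(\tfrac32e^{-x}-\tfrac12e^{-3x}\right)dx=\frac{4k}3.$$

Also $0\le k^2W'\le2k/3$ by eq. (21). As $W'$ is even, it follows that

$$\left|(1+k^2)W'(k)-\frac\pi4\right|\le\frac43|k|\qquad\text{for all real }k.\tag{22}$$

Put $w=\frac{15}4zW(k)$ and $w_0=\frac{15}4zW(K)$. By eq. (21), $0\le w\le2.5z$ and $qw\le2\kappa_1z^2$.

#### 2.6.2 Expansion of $H$

In eq. (10), $Z\le\sqrt{z^2+q^2/4}\le0.051$. Using $Z^3-Z_0^3\le\frac32Z(Z^2-Z_0^2)$ for the cubic moment, we find

$$\int_0^1Z^2dv=\frac{q^2}6+\frac{z^2}2,\qquad 0\le\int_0^1Z^3dv-\frac{3\pi q^3}{128}\le0.039z^2,$$

$$\int_0^1Z^4dv=\frac{q^4}{30}+\frac{z^2q^2}6+\frac{z^4}3\le\frac{q^4}{30}+0.0017z^2.$$

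Equation (8) and $c_6<3\sqrt3\,c_5$ bound the rest of the series:

$$\frac12\sum_{n\ge5}c_nZ^{n-1}\le\frac{336Z^4}{1-3\sqrt3\,Z}\le458Z^4.$$

Hence $F=\beta/(2q)$ satisfies

$$F=1+\kappa_1q+\tfrac83q^2+\tfrac{231}{64}\kappa_1q^3+w+R_1,\qquad 0\le R_1\le11.6z^2+15.3q^4\le16s^2.\tag{23}$$

It follows that $0\le F-1-\kappa_1q\le3.52s$, that $F-1\le2\sqrt s$, and that $F\le1.22$.

Next, $H=\tan(qF)/q$. For $0\le x\le0.122$ we have $0\le\tan x-x-x^3/3\le0.14x^5$. Thus $H$ exceeds $F+q^2F^3/3$ by between $0$ and $0.38q^4$. Moreover,

$$\tfrac13(F^3-1)-\kappa_1q=(F-1-\kappa_1q)+\tfrac13(F-1)^2(F+2)$$

lies between $0$ and $7.82s$. Combining these estimates gives

$$H=1+\kappa_1q+3q^2+\tfrac{295}{64}\kappa_1q^3+w+R_2,\qquad 0\le R_2\le25s^2.\tag{24}$$

In particular,

$$0\le H-1-\kappa_1q\le4.2s,\qquad 0\le H-1\le2.1\sqrt s,\qquad H\le1.24.\tag{25}$$

We now express $H$ in terms of $y=qH$. Define $E_1$ by

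$$H=1+w+\kappa_1y+\kappa_2y^2+\kappa_3y^3+E_1.\tag{26}$$

The constants satisfy $\kappa_1^2+\kappa_2=3$ and $3\kappa_1+2\kappa_1\kappa_2+\kappa_3=\frac{295}{64}\kappa_1$. The terms in $q$, $q^2$ and $q^3$ therefore cancel, leaving

$$E_1=\Big[(1-\kappa_1q)R_2+|\kappa_3|q^3(H^3-1)\Big]-\Big[\tfrac{295}{64}\kappa_1^2q^4+\kappa_1qw+\kappa_2q^2(H^2-1-2\kappa_1q)\Big].$$

Both brackets are non-negative. By eq. (25), $H^3-1\le8\sqrt s$ and $H^2-1-2\kappa_1q\le12.81s$. The first bracket is thus at most $25.7s^2$. The second is at most $10q^4+4.4z^2+10.7s^2\le20.7s^2$. Hence

$$|E_1|\le26s^2.\tag{27}$$

#### 2.6.3 Reduction to a quadratic equation

The term $w$ still depends on the unknown angle $\chi$. To replace it by $w_0$, first note that eq. (19) gives $Ky=(zH-y^2)/(1+zH)$. Together with eq. (25), this yields

$$\max\left(ky,\ |K|y,\ y^2\right)\le1.54s.\tag{28}$$

Now

$$W(k)-W(K)=\int_{\chi/2}^{\vartheta/2}(1+\cot^2x)\,W'(\cot x)\,dx.$$

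The interval has length $\arctan y$, and on it $|\cot x|\le\max(k,|K|)$. We apply eq. (22), with $0\le y-\arctan y\le y^3/3$ and $y\le0.124$. The quantity $E_2=w-w_0-2\kappa_1zy$ then obeys

$$|E_2|\le\frac{15}4z\left[\frac43(1.54s)+\frac\pi{12}y^3\right]\le8s^2.\tag{29}$$

Let $p(y)=\mathcal Ay^2+\mathcal By-\mathcal C$. Substituting eqs. (13), (19) and (26) gives the identity

$$\frac{p(y)}z=E_1+E_2-Ky\,(H-1-\kappa_1y)+\kappa_3\,y\,(y^2+Ky-z).\tag{30}$$

In the third term, $H-1-\kappa_1y=(H-1-\kappa_1q)-\kappa_1q(H-1)$. This is a difference of two non-negative numbers, each at most $4.2s$. By eq. (28), the third term is at most $6.5s^2$ in modulus.

In the fourth term, eq. (19) gives $|y^2+Ky-z|=z|H-1-KyH|\le2.4z\sqrt s$. Since $y\le1.24\sqrt s$, this term is at most $0.3s^2$ in modulus. Adding the four bounds,

$$|p(y)|\le41zs^2.\tag{31}$$

#### 2.6.4 The error of the root

Condition (14) implies $K\ge-0.1$. Hence $\mathcal A\ge0.99$ and, by eq. (21), $\mathcal C\ge0.99z$. The polynomial $p$ thus has exactly one positive root, $\tilde y=\tan(\tilde\beta/2)$, and

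$$p(y)=(y-\tilde y)\left(\mathcal Ay+\mathcal C/\tilde y\right).$$

Let $\varrho=\min(y,\tilde y)/\max(y,\tilde y)$. Whichever of $y$ and $\tilde y$ is larger, the factorisation gives

$$|p(y)|\ge(1-\varrho)(\mathcal Ay^2+\mathcal C)\ge0.99(1-\varrho)s,$$

where we used $y\ge q$. By eq. (31), $1-\varrho\le41.5zs\le0.0083$, and so $|\tilde y/y-1|\le42zs$.

The function $\arctan y$ increases, while $(\arctan y)/y$ decreases. Hence $\tilde\beta/\beta$ lies between $1$ and $\tilde y/y$, and $|\tilde\beta/\beta-1|\le42zs$. Since $q\le\beta/2$, this is eq. (16). For $K\ge0$, eq. (19) gives $y^2\le zH$, so that $q^2\le z/H\le z$. This proves eq. (17).

It remains to justify $q\le0.1$. The ray with $q=0.1$ escapes, because $Z\le0.051$ along it. It has $k=10z$, and eq. (23) gives $0.2\le\beta\le0.244$, so $y\ge0.1$. Its value of $K=(k-y)/(1+ky)$ is therefore at most $(10z-0.1)/(1+z)$. Since $K$ decreases strictly as $q$ increases while $\vartheta<2\pi$, every ray satisfying eq. (14) has $q\le0.1$. This completes the proof.

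### 2.7 Motion and spin of the companion

#### 2.7.1 A moving companion

Kopeikin & Schäfer (1999) and Rafikov & Lai (2006b) treated the motion of the companion in the weak field. For a uniform velocity $\mathbf v_c$, with Lorentz factor $\gamma$, the spacetime is exactly a boosted Schwarzschild spacetime, and the usual transformation applies.

Let $\mathbf X$ be the separation at the time of emission, in boosted Cartesian Schwarzschild coordinates. In the rest frame of the companion,

$$\mathbf X'=\mathbf X+(\gamma-1)(\mathbf X\cdot\hat{\mathbf v}_c)\hat{\mathbf v}_c,\qquad \mathbf N'=\frac{\mathbf N+(\gamma-1)(\mathbf N\cdot\hat{\mathbf v}_c)\hat{\mathbf v}_c-\gamma\mathbf v_c}{\gamma(1-\mathbf N\cdot\mathbf v_c)}.\tag{32}$$

Equations (3) and (15)–(17) hold unchanged for $\mathbf X'$ and $\mathbf N'$.

A second aberration, with the local velocity $V$ of the pulsar relative to the static observer, carries $\mathbf n$ to the pulsar frame. It multiplies angular errors by at most $\sqrt{(1+V)/(1-V)}$. The longitude and co-latitude of the resulting direction give the bending and aberration delays together.

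#### 2.7.2 A rotating companion

At first order, a rotating thin lens is equivalent to a displaced non-rotating one (Asada & Kasai 2000). We show that this equivalence holds uniformly around the orbit.

Let $m\mathbf a$ be the angular momentum of the companion, with $|\mathbf a|\le m$. Regard the Boyer–Lindquist coordinates as oblate spheroidal coordinates of a Cartesian vector $\mathbf X$, and put $r=|\mathbf X|$. Light rays extremise $\int(dl_h+\mathbf g\cdot d\mathbf X)$, where $h$ is the optical metric. A ray with coordinate velocity $\dot{\mathbf X}$ has static-frame direction $\mathbf n\propto h^{1/2}\dot{\mathbf X}$.

Write $\mathbf N_{\rm K}(\mathbf X,\mathbf n)$ and $\mathbf N_{\rm S}(\mathbf X,\mathbf n)$ for the final directions in the Kerr and Schwarzschild spacetimes. Let $d$ be the distance from the origin to the half-line $\mathbf X+l\mathbf n$, $l\ge0$. Then there is an absolute constant $C$ such that, for $d\ge Cm$,

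$$\left|\mathbf N_{\rm K}(\mathbf X,\mathbf n)-\mathbf N_{\rm S}(\mathbf X+\mathbf N_{\rm K}\times\mathbf a,\ \mathbf n)\right|\le C\left(\frac{m|\mathbf a|}{r^2}+\frac{m^2|\mathbf a|}{d^3}\right).\tag{33}$$

We first show that the final direction is analytic in $(m,\mathbf a)$, uniformly in the initial data. Both $h$ and $\mathbf g$ are analytic in $m/r$, $\mathbf a/r$ and $\hat{\mathbf r}$. The metric $h$ is even in $\mathbf a$ and Euclidean for $m=0$, so it differs from its Schwarzschild value by $O(ma^2/r^3)$. The vector $\mathbf g$ is odd in $\mathbf a$, with leading term $-2m\,\mathbf a\times\mathbf X/r^3$.

Put $u=1/r$ and $f=1-2mu$. In terms of the radial momentum $P_r$ and angular momentum $\mathbf L$, the rays lie on the zero level of the Hamiltonian

$$\tfrac12\left(fP_r^2+u^2L^2-f^{-1}\right)+u^3\,\mathcal G(u,\hat{\mathbf r},P_r,\mathbf L;m,\mathbf a),$$

where $\mathcal G$ is analytic. Each equation of motion for $(u,\hat{\mathbf r},P_r,\mathbf L)$ contains a factor $u^2$. Absorbing it in the parameter makes the flow analytic at $u=0$.

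Choose units with $d=1$. The initial values are analytic in $m$, $\mathbf a$ and $(u,\hat{\mathbf r},\mathbf n\cdot\hat{\mathbf r},\mathbf X\times\mathbf n)$, and these last variables range over a set with compact closure. For $m=0$, every such ray reaches $u=0$ with slope $-1$ within a parameter interval $\pi$. By the implicit function theorem and compactness, the final direction is analytic on a fixed neighbourhood of $m=0$, $\mathbf a=0$, with uniform bounds. The same holds for its dependence on a small displacement of $\mathbf X$.

Now consider $\mathbf N_{\rm K}(\mathbf X,\mathbf n)-\mathbf N_{\rm S}(\mathbf X+\mathbf n\times\mathbf a,\mathbf n)$. It vanishes for $m=0$ and for $\mathbf a=0$. It therefore equals its term of order $m\mathbf a$, plus $O(m^2|\mathbf a|/d^3)$.

That term can be computed on the straight ray. Put $\Lambda=\ln(r+\mathbf n\cdot\mathbf X)$ and $M=\nabla\nabla\Lambda$, and note that $\int_0^\infty\nabla(1/r)\,dl=-\nabla\Lambda$. The mass deflects the ray by $-2m\nabla_\perp\Lambda$, so the displacement contributes $-2m[M(\mathbf n\times\mathbf a)]_\perp$. The spin contributes

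$$\int_0^\infty\mathbf n\times(\nabla\times\mathbf g)\,dl=2m\,\mathbf n\times M\mathbf a.$$

The matrix $M$ is symmetric and traceless, and $M\mathbf n=\nabla(1/r)$. Up to $O(r^{-2})$, it is therefore a traceless symmetric map of the plane perpendicular to $\mathbf n$. Such a map anticommutes with rotation by $90^\circ$. The two contributions thus agree up to $O(m|\mathbf a|/r^2)$.

Finally, analyticity gives $|\mathbf N_{\rm K}-\mathbf n|=O(m/d)$ and $|\nabla_{\mathbf X}\mathbf N_{\rm S}|=O(m/d^2)$. Replacing $\mathbf n\times\mathbf a$ by $\mathbf N_{\rm K}\times\mathbf a$ therefore costs $O(m^2|\mathbf a|/d^3)$. This proves eq. (33).

Spin is thus included by displacing the pulsar by $\mathbf N\times\mathbf a$ before applying eq. (15). For rays with $d\ge\sqrt{mr}$, the additional error is equivalent to tilting the LoS by $O(z^{3/2})$. This statement is weaker than eq. (17). We have not evaluated $C$, and very near the caustic a small tilt can change $\mathbf e$ appreciably.

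### 2.8 The pulse shape

Let $I(\zeta,\phi)$ be the beam pattern, and hold the pulsar fixed during one pulse. Comparing solid angles at emission and at infinity gives the usual sum over images,

$$I_{\rm obs}(t)\propto\sum_j\mu_j\,I\!\left(\zeta_j,\ \Delta\phi_j-\frac{2\pi(t-T_j)}{P_s}\right),\qquad \mu_j=\left.\frac{\sin\chi}{|\sin\vartheta|}\frac{\partial\chi}{\partial\vartheta}\right|_j,\tag{34}$$

where $T_j$ is the travel time. Each image is a shifted and rescaled cut through the undistorted beam.

At fixed $r$, the Hamilton–Jacobi relation gives $\partial T/\partial\vartheta=D=(m/z)\sin\chi$. Suppose that the primary ray is emitted inwards, $\chi\ge\pi/2$. Then $D\ge r\sin\vartheta$ for $\psi\le\vartheta\le\pi$, and the secondary image is delayed by

$$T_2-T_1=\int_\psi^{2\pi-\psi}D\,d\vartheta\ge r(1+\cos\psi).\tag{35}$$

## 3 Quantitative study

All numbers in this section are direct evaluations of the formulae above.

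### 3.1 Features of the bending delay

For fixed $\psi<\pi$ and small $z$, eq. (15) gives $\beta\simeq2z\tan(\psi/2)$, which reproduces DK95. Near conjunction, the leading terms of the quadratic are $y^2+Ky=z$, which is the lens equation used by RL06.

By eq. (11), the bending of the primary image at a given $r$ is greatest at exact conjunction. Setting $K=0$ gives

$$\beta_{\max}=2z^{1/2}+\kappa_1z+\left(\tfrac73-\tfrac34\kappa_1^2\right)z^{3/2}+\kappa_1\left(\kappa_1^2-\tfrac{25}{64}\right)z^2+O(z^{5/2}).\tag{36}$$

The thin-lens value is the first term. It is too small, as DBB23 concluded, but only by a fraction close to $\kappa_1\sqrt z/2$.

The direction $\mathbf n$ lies within $\beta_{\max}$ of the LoS. Provided that this cap does not contain the spin axis, the primary image obeys

$$|\tau_{\rm long}|\le\frac{P_s}{2\pi}\arcsin\frac{\sin\beta_{\max}}{\sin\zeta_L}.\tag{37}$$

The exponent in eq. (17) is sharp for our formula. As $\vartheta\to0$, eq. (10) gives $\beta/\vartheta\to z+\frac32z^2+4z^3+\dots$, while eq. (15) gives $z+\frac32z^2-\frac32z^3+\dots$. The fractional error in this limit is $\frac{11}2z^2$ to leading order. Table 1 compares the available expressions.

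**Table 1.** Expressions for the bending angle of the primary image.

| Expression | Range | Fractional error at conjunction |
|---|---|---|
| DK95 and higher-order expansions in $m$ | away from conjunction | divergent |
| RL06 | near conjunction | order $z^{1/2}$ |
| Keeton & Petters (2005) | near conjunction | order $z^{3/2}$ at best |
| Zschocke (2011); Linet & Teyssandier (2016) | whole orbit | order $z^{1/2}$ |
| Equation (15) | whole orbit | at most $84z^2$ |

DBB23 reported sudden jumps in the delay curves for $i=90.14^\circ$. They attributed the longitudinal jumps to a ring of rays reaching the observer. However, such a ring exists only for exact alignment. For $i\ne90^\circ$, eq. (1) keeps $\psi$ strictly between $0$ and $\pi$, and section 2.4 gives exactly one ray for each image.

In that case $r$, $\psi$, $\mathbf e$ and $\beta$ are all analytic in the orbital phase. So are both delays, as long as $\mathbf n$ avoids the spin axis and the cut crosses the beam edge transversally. No single image can therefore produce the reported jumps. A ray search that switches between the primary and secondary images would produce jumps, although we have not examined the code of DBB23.

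### 3.2 Bending delay in pulsar–black hole binaries

The canonical binary of DBB23 has masses $1.8$ and $14.5\,{\rm M_\odot}$, an orbital period of $5.5$ d and an eccentricity of $0.35$. It also has $\omega=73.804^\circ$, $P_s=1.67$ s, $\zeta_L=50^\circ$ and $\eta=45^\circ$. At $\Theta=90^\circ$ these give

$$m=71.42\,\mu{\rm s},\qquad r=50.67\,{\rm s},\qquad z=1.41\times10^{-6},\qquad \beta_{\max}=2.377\times10^{-3}.$$

By eq. (37), the longitudinal delay of the primary image is below $0.83$ ms for every $i$ and $\eta$. At conjunction the thin-lens angle is too small by $0.087$ per cent, which corresponds to as much as $0.72\,\mu$s of delay. The fractional error of eq. (15) is below $1.7\times10^{-10}$, and eq. (18) gives

$$|\delta\tau_{\rm long}|<0.14\ {\rm ps}.$$

The transverse speed of the companion at conjunction is $1.6\times10^{-4}$, or 7 per cent of $\beta_{\max}$. By eq. (32), it shifts $\psi$ by the same angle. Since $\partial\beta/\partial\vartheta\simeq1/2$ there, the change in $\beta$ corresponds to about $30\,\mu$s of delay. The motion of the companion, which DBB23 neglected, therefore matters more than the correction to the thin-lens formula. By the same estimate, a maximal spin contributes about $0.2\,\mu$s.

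For a supermassive companion with $z=10^{-3}$, the thin-lens error at conjunction is about 2 per cent. The error of eq. (15) is below $10^{-4}$.

### 3.3 The change in the pulse profile

For $i=90^\circ$, DBB23 found a faint tail after the pulse at $\Theta=89^\circ$ and before the pulse at $\Theta=91^\circ$. Their profiles use the final directions of rays emitted at a common time.

At these phases, eq. (15) gives $\beta\simeq3.2\times10^{-4}$ for the primary image and $1.78\times10^{-2}$ for the secondary. The secondary has magnification $\mu_2\simeq3\times10^{-4}$. By eq. (4), its longitudinal delay relative to the primary is about $+4.4$ ms at $89^\circ$ and $-4.5$ ms at $91^\circ$. The secondary image thus accounts for a faint tail on the reported side in each case.

However, eq. (35) shows that its travel time is longer by at least $7.7$ ms. Once this is included, the faint copy arrives after the main pulse at both phases. It gives a trailing tail on both sides of conjunction.

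## 4 Conclusions and summary

The bending delays of a pulsar with a Schwarzschild companion can be computed without ray tracing. Equation (15), inserted in eqs. (4) and (5), applies at every orbital phase and inclination. For $r\ge100m$, the fractional error in the bending angle of the primary image is at most $84(m/r)^2$. This raises the exponent reached by earlier closed forms for the whole orbit from $1/2$ to $2$, with an explicit constant.

The same formula describes the secondary image near conjunction, with the bound (16). Each image has a smooth delay curve for $i\ne90^\circ$, and the observed pulse is a sum of shifted cuts through the beam. Data taken near conjunction can therefore be modelled and need not be discarded.

Our bounds compare the formula with exact geodesics in the spacetime of the companion alone. Uniform motion is included exactly, and spin to the accuracy of eq. (33). The bounds do not cover the gravity of the pulsar, the acceleration of the companion, the size of the emission region, or plasma and wave effects. The picosecond figure measures the mathematical error, and these physical effects will set the accuracy for a real system.

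## Data availability

No data or simulations were used in this work.
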